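# The exact field size for Bhargava greedoids, with extensions to concave phylogenetic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg proved that the Bhargava greedoid of a finite ultra triple is a Gaussian elimination greedoid over every field whose size is at least the maximum clique size. He asked for the exact set of such fields. We determine it for arbitrary weights: it consists of the fields of size at least an explicit constant. The same criterion holds for all strictly concave phylogenetic functions and for phylogenetic diversity on binary trees. For general concave phylogenetic functions, we answer two questions of Grinberg and Liber: their greedoids are linking greedoids, and on $n$ leaves they are representable over every field with at least $\binom{n}{\lfloor n/2\rfloor}$ elements. In this generality there is no polynomial bound, and representability need not be monotone in the size of the field.

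## 1. Introduction

Throughout, $E$ is a finite set with $n\ge1$ elements, $\Gamma$ is a totally ordered abelian group, and $K$ is a field. Intervals are intervals of integers, and $[k]=\{1,\dots,k\}$. For $\mathcal F\subseteq 2^E$, let $\mathcal F^k$ be the family of its members of size $k$, and let $\mathcal F[a,b]=\bigcup_{a\le k\le b}\mathcal F^k$.

The family $\mathcal F$ is a *Gaussian elimination greedoid over $K$*, or *representable over $K$*, if there is a matrix over $K$, with columns indexed by $E$ and at least $n$ rows, such that
$$S\in\mathcal F\iff\text{the minor on the first }|S|\text{ rows and the columns }S\text{ is nonzero.}$$
The *maximizers* of a function $2^E\to\Gamma$ are the sets that maximize it among all sets of their own size.

### 1.1. Previous results

An *ultra triple* $(E,w,d)$ consists of weights $w(e)\in\Gamma$ and symmetric distances $d(e,f)\in\Gamma$ for $e\ne f$, with $d(e,f)\le\max\{d(e,g),d(f,g)\}$ for distinct $e,f,g$. Its *Bhargava greedoid* [GP] is the family of maximizers of
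$$\operatorname{PER}(S)=\sum_{e\in S}w(e)+\sum_{\{e,f\}\subseteq S,\ e\neq f}d(e,f).$$
A *clique* is a set whose pairwise distances are all equal, and $\operatorname{mcs}(E,w,d)$ is the maximum size of a clique.

Grinberg [G, Theorems 3.1 and 4.7] proved that the Bhargava greedoid is representable over $K$ if $|K|\ge\operatorname{mcs}(E,w,d)$. He proved the converse for constant $w$ [G, Theorem 5.1] and showed that it fails in general. He then asked for a characterization of the fields, and whether it has the form $|K|\ge c$ [G, Question 5.4].

Grinberg and Liber [GL] recently studied a larger class. Let $T$ be a rooted tree with leaf set $E$. For a vertex $v$, let $E_v$ be the set of leaves weakly below $v$, and let $n_v=|E_v|$. Give each non-root vertex $v$ a function $h_v:\{0,\dots,n_v\}\to\Gamma$ with $h_v(0)=0$ that is *concave*, meaning that
$$\delta_v(i)=h_v(i)-h_v(i-1)$$
is weakly decreasing. Then
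$$\phi(S)=\sum_{v\ne\text{root}}h_v(|S\cap E_v|)$$
is a *concave phylogenetic function*. These are the laminar concave functions of discrete convex analysis [M]. We call $\phi$ *strictly concave* if every $\delta_v$ is strictly decreasing. The choice $h_v(i)=\min(i,1)\,\ell_v$, with edge lengths $\ell_v\ge0$, gives *phylogenetic diversity*, whose greedoid was found by Moulton, Semple and Steel [MSS].

By [GL, Theorem 1.1], the maximizers of $\phi$ are representable over $\mathbb Q$, with all the relevant minors nonnegative. Hence they are representable in all sufficiently large characteristics. Grinberg and Liber ask whether they form a linking greedoid [GL, Question 6.1]. They also ask for a bound on the size of the field, or at least a meaningful bound on its characteristic, that ensures representability [GL, Question 6.2].

### 1.2. New results

A *ball* of an ultra triple is a set of the form $\{e\}\cup\{f\ne e:d(e,f)\le\alpha\}$ that has at least two elements. For a ball $X$, let $D(X)$ be its largest distance, and let $p_X(k)$ be the largest perimeter of a $k$-subset of $X$. Put
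$$\sigma_X(k)=p_X(k)-p_X(k-1)-(k-1)D(X)\qquad(1\le k\le |X|).$$
Let $c(E,w,d)$ be the largest number of times that a single value occurs in a single sequence $\sigma_X$. If $n=1$, put $c(E,w,d)=1$.

**Theorem 1.** *The Bhargava greedoid of $(E,w,d)$ is representable over $K$ if and only if*
$$|K|\ge c(E,w,d).$$
*Moreover, $c(E,w,d)\le\operatorname{mcs}(E,w,d)$, with equality when $w$ is constant.*

This answers [G, Question 5.4] and contains Grinberg's main theorem and its partial converse. The gain can be as large as possible: if $d$ is constant and $w$ is injective, then $c=1$ and $\operatorname{mcs}=n$. Examples 2.9 and 2.10 of [G] both have $\operatorname{mcs}=3$, but only the second is representable over $\mathbb F_2$. Theorem 1 explains this: their sequences $\sigma_E$ are $(4,1,1,1,0)$ and $(3,2,1)$, and their constants are $3$ and $1$.

We deduce Theorem 1 from a result about all concave phylogenetic functions. For a vertex $v$ and $S\subseteq E_v$, define
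$$\phi_v(S)=\sum_{u\text{ strictly below }v}h_u(|S\cap E_u|),\qquad \mu_v(k)=\max_{S\subseteq E_v,\ |S|=k}\phi_v(S),$$
and let $\sigma_v(k)=\mu_v(k)-\mu_v(k-1)$ for $k\in[n_v]$. Lemma 2.1 shows that $\sigma_v$ is weakly decreasing, and computes it by merging sorted lists.

A *block at $v$* is a maximal interval $(a,b]\subseteq[n_v]$ on which $\sigma_v$ is constant. Let $c(\phi)$ be the largest size of a block at any vertex. Call $\phi$ *tame* if, for every non-root vertex $v$ and every block at $v$, the sequence $\delta_v$ is either constant or strictly decreasing on that block.

**Theorem 2.** *Let $\mathcal F$ be the family of maximizers of a concave phylogenetic function $\phi$, and let $K$ be a field of any characteristic.*

- **(a)** *If $\mathcal F$ is representable over $K$, then $|K|\ge c(\phi)$.*
- **(b)** *If $\phi$ is tame and $|K|\ge c(\phi)$, then $\mathcal F$ is representable over $K$.*
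- **(c)** *If $|K|\ge\max_k|\mathcal F^k|$, then $\mathcal F$ is representable over $K$. In particular, $|K|\ge\binom n{\lfloor n/2\rfloor}$ suffices.*
- **(d)** *$\mathcal F$ is a linking greedoid. That is, there is a digraph whose vertex set contains $E$, with distinguished vertices $s_1,\dots,s_n$, such that a $k$-set $S\subseteq E$ lies in $\mathcal F$ if and only if there are $k$ vertex-disjoint paths from $\{s_1,\dots,s_k\}$ to $S$.*

Parts (c) and (d) answer the two questions of Grinberg and Liber. Parts (a) and (b) give the exact set of fields for tame functions. By Proposition 2.3, these include all strictly concave functions, the entropy measures of [GL, §2], and phylogenetic diversity on binary trees with positive edge lengths.

The last theorem shows that the general case behaves differently.

**Theorem 3.**

- **(a)** *There is a concave phylogenetic function on $31$ leaves whose maximizers are representable over $\mathbb F_{31}$ but not over $\mathbb F_{32}$.*
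- **(b)** *For infinitely many $n$, there is a concave phylogenetic function on $n$ leaves whose maximizers require $|K|\ge2^{\sqrt{2n}-O(\log n)}$. For every $n\ge6$ divisible by $3$, there is a phylogenetic diversity function on $n$ leaves whose maximizers require $|K|\ge n(n-3)/54$.*

Part (b) is an application of a bound of Gopi, Guruswami and Yekhanin [GGY] for maximally recoverable codes.

The constructions in [G] and [GL] take leading terms of matrices over a valued ring. We instead work over $K$ itself, with the flag spanned by the initial rows. This flag must split as a direct sum at the ends of each block, so the blocks can be treated separately.

## 2. The structure of the maximizers

Let $\mathcal F_v$ be the family of maximizers of $\phi_v$ on $E_v$. Thus $\mathcal F=\mathcal F_{\rm root}$. For a non-root vertex $u$, put
$$\rho_u=\sigma_u+\delta_u .$$
The first lemma is the classical rule for maximizing a sum of concave functions by merging increments. For $P$-orderings, compare the shuffles used by Johnson [J].

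**Lemma 2.1.** *Every $\sigma_v$ is weakly decreasing. If $v$ is not a leaf, then $\sigma_v$ is obtained by merging the sequences $\rho_u$ of its children in weakly decreasing order.*

*For such a $v$, let $(a,b]$ be a block at $v$ with value $\lambda$. For each child $u$, put*
$$a_u=\#\{i:\rho_u(i)>\lambda\},\qquad b_u=\#\{i:\rho_u(i)\ge\lambda\}.$$
*Then $a=\sum_u a_u$, $b=\sum_u b_u$, and*
$$\mathcal F_v[a,b]=\{S\subseteq E_v:\ S\cap E_u\in\mathcal F_u[a_u,b_u]\text{ for every child }u\}.\tag{1}$$
*These are exactly the sets at which $\psi(S)=\phi_v(S)-|S|\lambda$ attains its maximum over all subsets of $E_v$.*

*Proof.* We use induction from the leaves, where $\sigma_v=(0)$. Let $v$ be a non-leaf. Each $\rho_u$ is weakly decreasing by induction. Let $\tau$ be their merge, and let $(a,b]$ be a maximal interval on which $\tau$ has a constant value $\lambda$. Define $a_u,b_u$ as above, so that $a=\sum a_u$ and $b=\sum b_u$.

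For $S\subseteq E_v$, write $k_u=|S\cap E_u|$. Then
$$\begin{aligned}
\psi(S)&=\sum_u\bigl(\phi_u(S\cap E_u)+h_u(k_u)-k_u\lambda\bigr)\\
&\le\sum_u\sum_{i\le k_u}(\rho_u(i)-\lambda)\ \le\ \sum_{i\le a}(\tau(i)-\lambda).
\end{aligned}$$
The first inequality is an equality exactly when $S\cap E_u\in\mathcal F_u$ for all $u$. The second is an equality exactly when $a_u\le k_u\le b_u$ for all $u$.

Sets satisfying both conditions exist in each size $k\in[a,b]$, and in no other size. Therefore they are exactly the members of $\mathcal F_v[a,b]$, and $\mu_v(k)=\sum_{i\le k}\tau(i)$ for $a\le k\le b$. Applying this to every such interval gives $\sigma_v=\tau$. ∎

We keep the notation $a_u,b_u$ and record two immediate facts.

- **(F1)** As $(a,b]$ runs through the blocks at $v$ in order, the intervals $[a_u,b_u]$ of a fixed child $u$ run from $0$ to $n_u$, each beginning where the preceding one ends.
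- **(F2)** Both $\sigma_u$ and $\delta_u$ are constant on $(a_u,b_u]$, since both are weakly decreasing and their sum is constant there.

**Lemma 2.2.**

- **(a)** *Let $u$ be a child of $v$. If $S\in\mathcal F_v$, then $S\cap E_u\in\mathcal F_u$. Replacing $S\cap E_u$ by any member of $\mathcal F_u$ of the same size gives a member of $\mathcal F_v$. Every integer in $[0,n_u]$ occurs as $|S\cap E_u|$ for some $S\in\mathcal F_v$.*
- **(b)** *Every member of $\mathcal F_v$ lies in a chain in $\mathcal F_v$ containing a set of each size $0,\dots,n_v$.*
- **(c)** *Let $(a,b]$ be a block at $v$. Then $S\in\mathcal F_v[a,b]$ if and only if $A\subseteq S\subseteq B$ for some $A\in\mathcal F_v^a$ and $B\in\mathcal F_v^b$.*

*Proof.* The lemma is trivial for leaves, so let $v$ be a non-leaf. Part (a) follows from (1) and (F1).

For (b), let $S\in\mathcal F_v$ with $S\ne E_v$, and choose a block with $a\le|S|<b$. Some child $u$ has $|S\cap E_u|<b_u$. By induction we can add an element to $S\cap E_u$ while remaining in $\mathcal F_u$. By (1), adding this element to $S$ gives a member of $\mathcal F_v$. Similarly, if $S\ne\varnothing$, a block with $a<|S|\le b$ lets us remove an element.

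In (c), the forward implication follows from (b). Conversely, suppose $A\subseteq S\subseteq B$, and put $S'=A\cup(B\setminus S)$. The function $\psi$ of Lemma 2.1 is submodular, because each $h_u$ is concave. Since $S\cap S'=A$ and $S\cup S'=B$,
$$\psi(S)+\psi(S')\ge\psi(A)+\psi(B)=2\max\psi .$$
Hence $\psi(S)=\max\psi$, and so $S\in\mathcal F_v[a,b]$. ∎

In matroid language, (c) says that the levels inside a block are Higgs lifts between its two end levels.

**Proposition 2.3.** *The function $\phi$ is tame in each of the following cases:*

1. *each $\delta_v$ is strictly decreasing or constant;*
2. *$\phi$ is phylogenetic diversity with positive edge lengths, and every non-root vertex has at most two children;*
3. *$c(\phi)\le2$.*

*Proof.* Cases 1 and 3 are immediate. In case 2 we have $\delta_u=(\ell_u,0,\dots,0)$ with $\ell_u>0$, so the largest entry of each $\rho_u$ occurs only once. By Lemma 2.1, the first block at a non-root vertex $v$ has at most two elements. Thus $\delta_v$ is strictly decreasing on that block, and it is zero on all the others. ∎

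By case 3, Theorem 2 has the following consequence for every concave phylogenetic function: representability over $\mathbb F_2$, representability over all fields, and $c(\phi)\le2$ are equivalent.

## 3. Flags

For a subspace $V\subseteq K^E$ and a set $S\subseteq E$, let $V|_S$ be the image of the coordinate projection $V\to K^S$. Let $\mathcal B(V)$ be the family of sets $S$ for which this projection is bijective. These are the bases of the column matroid of any matrix with row space $V$. We use three standard facts.

- **(L1)** The map $V\to K^S$ is injective if and only if $S$ contains a member of $\mathcal B(V)$. It is surjective if and only if $S$ is contained in a member of $\mathcal B(V)$.
- **(L2)** The members of $\mathcal B(V|_X)$ are the sets of maximum size among the sets $S\cap X$ with $S\in\mathcal B(V)$.
- **(L3)** If $E=\bigsqcup_p E_p$ and $U_p\subseteq K^{E_p}$, then $S\in\mathcal B(\bigoplus_pU_p)$ if and only if $S\cap E_p\in\mathcal B(U_p)$ for all $p$.

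A *flag* is a chain $V_0\subset\dots\subset V_n=K^E$ with $\dim V_k=k$. It *represents* a family $\mathcal G$ if $\mathcal B(V_k)=\mathcal G^k$ for every $k$.

A family containing $E$ is representable over $K$ if and only if some flag represents it. Indeed, the first $n$ rows of a representing matrix are then independent, and we let $V_k$ be the span of the first $k$ rows. Conversely, a basis adapted to a flag gives the rows of a representing matrix. Every family considered below contains its ground set.

The next lemma is a variant of [G, Lemma 11.10]. See also [BV] for representability of uniform flag matroids.

**Lemma 3.1.** *Let $A\subseteq B$. If a flag over $K$ represents a family containing every set between $A$ and $B$, then $|K|\ge|B\setminus A|$. Conversely, for a finite set $I$, the family $2^I$ is representable over $K$ whenever $|K|\ge|I|$.*

*Proof.* Put $C=B\setminus A$ and $a=|A|$. We may assume $|C|\ge2$. Since $V_a\to K^A$ is bijective, the space
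$$W_j=\{x\in V_{a+j}:x|_A=0\}$$
has dimension $j$, for $j=1,2$. For each $j$-subset $J\subseteq C$, the projection $W_j\to K^J$ is injective, because $A\cup J\in\mathcal B(V_{a+j})$.

Let $x$ span $W_1$, and let $x,y$ be a basis of $W_2$. Then $x_e\ne0$ and $x_ey_f\ne x_fy_e$ for all distinct $e,f\in C$. The ratios $y_e/x_e$ are therefore $|C|$ distinct elements of $K$.

For the converse, use a Vandermonde matrix. ∎

**Lemma 3.2 (splitting).** *Suppose $V_\bullet$ represents $\mathcal F_v$, where $v$ is not a leaf. For each child $u$, the distinct spaces among the $V_k|_{E_u}$ form a flag $V^u_\bullet$ representing $\mathcal F_u$. For every block $(a,b]$ at $v$,*
$$V_a=\bigoplus_uV^u_{a_u},\qquad V_b=\bigoplus_uV^u_{b_u}.\tag{2}$$

*Proof.* The spaces $V_k|_{E_u}$ increase from $0$ to $K^{E_u}$, and the dimension grows by at most one at each step. So the distinct ones form a flag. If $\dim V_k|_{E_u}=j$, then (L2) and Lemma 2.2(a) give $\mathcal B(V_k|_{E_u})=\mathcal F_u^j$.

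By (1), every $S\in\mathcal F_v^a$ has $|S\cap E_u|=a_u$. Hence $V_a|_{E_u}=V^u_{a_u}$, and so $V_a\subseteq\bigoplus_uV^u_{a_u}$. Both sides have dimension $a$, so they are equal. The same argument applies to $b$. ∎

**Lemma 3.3 (gluing).** *Let $E=\bigsqcup_{p\in P}E_p$, and let $U_p\subseteq W_p\subseteq K^{E_p}$ satisfy $\dim(W_p/U_p)\le1$. Put $I=\{p:U_p\ne W_p\}$, and choose $x_p\in W_p\setminus U_p$ for $p\in I$. For a subspace $Z\subseteq K^I$ and a subset $J\subseteq I$, define*
$$\widehat Z=\bigoplus_pU_p+\Bigl\{\sum_{p\in I}z_px_p:z\in Z\Bigr\},\qquad
\mathcal B_J=\mathcal B\Bigl(\bigoplus_{p\in J}W_p\oplus\bigoplus_{p\notin J}U_p\Bigr).$$
*Then $Z\mapsto\widehat Z$ is an order isomorphism onto the set of subspaces between $\bigoplus U_p$ and $\bigoplus W_p$. The families $\mathcal B_J$ are nonempty and pairwise disjoint, and*
$$\mathcal B(\widehat Z)=\bigsqcup_{J\in\mathcal B(Z)}\mathcal B_J .$$

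*Proof.* The $x_p$ give a basis of $\bigoplus W_p/\bigoplus U_p$, which proves the first assertion. Each $\mathcal B_J$ is the family of bases of a matroid, so it is nonempty. By (L3), a set $S\in\mathcal B_J$ determines $J$ through the numbers $|S\cap E_p|$. This proves disjointness.

For any subspace $V$, the family $\mathcal B(V)$ is the support of the exterior product of a basis of $V$, expanded in the standard basis of $\bigwedge K^E$. Let $\omega$ be such a product for $\bigoplus U_p$, and fix an order on $I$. Then such a product for $\widehat Z$ is
$$\sum_{J\subseteq I,\ |J|=\dim Z}\Delta_J\ \omega\wedge\bigwedge_{p\in J}x_p ,$$
where the $\Delta_J$ are the maximal minors of a basis matrix of $Z$. The vector $\omega\wedge\bigwedge_{p\in J}x_p$ has support $\mathcal B_J$. These supports are disjoint, so no cancellation occurs. Finally, $\Delta_J\ne0$ exactly when $J\in\mathcal B(Z)$. ∎

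## 4. Proof of Theorem 2

### Part (a)

If $\mathcal F$ is representable over $K$, then repeated use of Lemma 3.2 shows that every $\mathcal F_v$ is representable over $K$. Let $(a,b]$ be a block at $v$. Lemma 2.2(b) gives sets $A\subseteq B$ in $\mathcal F_v$ of sizes $a$ and $b$. By Lemma 2.2(c), every set between them lies in $\mathcal F_v$. Lemma 3.1 gives $|K|\ge b-a$. ∎

### The construction for parts (b) and (c)

Working upward from the leaves, we construct for each $v$ a flag $V^v_\bullet$ representing $\mathcal F_v$. At a leaf we take the only flag.

Let $v$ be a non-leaf, and suppose flags have been constructed at all vertices strictly below $v$. For each block $(a,b]$ at $v$, *define* $V^v_a$ and $V^v_b$ by (2). By (F1), these definitions are consistent and give a chain from $0$ to $K^{E_v}$. By (1) and (L3),
$$\mathcal B(V^v_a)=\mathcal F_v^a,\qquad\mathcal B(V^v_b)=\mathcal F_v^b .$$
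It remains to insert suitable spaces between $V^v_a$ and $V^v_b$, one block at a time.

### Part (b)

Fix a block $(a,b]$ at $v$. We claim that there is a set $P$ of vertices strictly below $v$, whose leaf sets partition $E_v$, together with integers $a_p\le b_p\le a_p+1$, such that
$$\begin{gathered}
\mathcal F_v[a,b]=\{S\subseteq E_v:S\cap E_p\in\mathcal F_p[a_p,b_p]\text{ for all }p\in P\},\\
V^v_a=\bigoplus_{p\in P}V^p_{a_p},\qquad V^v_b=\bigoplus_{p\in P}V^p_{b_p}.
\end{gathered}\tag{3}$$

Start with the children of $v$ and the integers of Lemma 2.1. Then (3) holds, and each nonempty $(a_p,b_p]$ is a maximal interval on which $\rho_p$ is constant. We modify $P$ while preserving these two properties.

Suppose $b_p-a_p\ge2$ for some $p\in P$. Then $p$ is not a leaf. By (F2), the interval $(a_p,b_p]$ lies in a block at $p$ on which $\delta_p$ is not strictly decreasing. By tameness, $\delta_p$ is constant on this block, and hence so is $\rho_p$. By maximality, $(a_p,b_p]$ is the whole block.

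We may therefore apply (1) and (2) at $p$, and replace $p$ by its children, with the integers that Lemma 2.1 assigns to this block. Both properties are preserved. The process ends because the tree is finite, which proves the claim.

Apply Lemma 3.3 with $U_p=V^p_{a_p}$ and $W_p=V^p_{b_p}$. Here
$$|I|=b-a\le c(\phi)\le|K|,$$
so Lemma 3.1 provides a flag $Z_\bullet$ in $K^I$ representing $2^I$. Put $V^v_{a+j}=\widehat{Z_j}$ for $0\le j\le b-a$. This agrees with the spaces already defined at both ends. By Lemma 3.3, (L3) and (3),
$$\mathcal B(V^v_{a+j})=\bigsqcup_{J\subseteq I,\ |J|=j}\mathcal B_J=\mathcal F_v^{a+j}.$$
This completes the construction. ∎

### Part (c)

By Lemma 2.2(a), $\max_k|\mathcal F_u^k|\le\max_k|\mathcal F_v^k|$ whenever $u$ is a child of $v$. Hence $|\mathcal F_v^k|\le|K|$ for all $v$ and $k$.

Fix a block $(a,b]$ at $v$, and write $V_k$ for $V^v_k$. Let $a\le k\le b-2$, and suppose we have found $V_k$ with $V_a\subseteq V_k\subseteq V_b$ and $\mathcal B(V_k)=\mathcal F_v^k$.

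By Lemma 2.2(b), each $S\in\mathcal F_v^{k+1}$ contains a member of $\mathcal F_v^k$ and is contained in a member of $\mathcal F_v^b$. By (L1), $V_k|_S$ is a hyperplane of $K^S$, and $V_b|_S=K^S$. Thus
$$H_S=\{x\in V_b:x|_S\in V_k|_S\}$$
is a hyperplane of $V_b$ containing $V_k$.

These hyperplanes do not cover $V_b$. For infinite $K$ this is standard. If $|K|=q$, there are at most $q$ of them, so their union has at most $1+q(q^{b-1}-1)<q^b$ elements. Choose $x\in V_b$ outside their union, and put $V_{k+1}=V_k+Kx$. Then $\dim V_{k+1}=k+1$ and $\mathcal F_v^{k+1}\subseteq\mathcal B(V_{k+1})$.

Conversely, let $S\in\mathcal B(V_{k+1})$. Then $V_a\to K^S$ is injective and $V_b\to K^S$ is surjective. By (L1), $S$ lies between a member of $\mathcal F_v^a$ and a member of $\mathcal F_v^b$. Lemma 2.2(c) gives $S\in\mathcal F_v$. Hence $\mathcal B(V_{k+1})=\mathcal F_v^{k+1}$, and induction on $k$ fills the block. ∎

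### Part (d)

The following digraph has the same recursive shape as the matrix product in [GL]. Related path models for nonnegative flags appear in [B].

Its vertices are the pairs $(v,i)$, where $v$ is a vertex of $T$ and $i\in[n_v]$. We identify each leaf $e$ with $(e,1)$. There is an arc
$$(v,i)\longrightarrow(u,j)\quad\text{whenever $u$ is a child of $v$ and }\sigma_v(i)=\rho_u(j).$$
Say that one $k$-set *links to* another if there are $k$ vertex-disjoint paths from the first to the second, allowing paths of length zero. We prove by induction that a $k$-set $S\subseteq E_v$ lies in $\mathcal F_v$ if and only if $\{v\}\times[k]$ links to $S$. Taking $s_i=(\text{root},i)$ then proves (d).

The assertion is trivial at a leaf. Otherwise, choose a block at $v$ with $a\le k\le b$. By Lemma 2.1, the arcs leaving $\{v\}\times[n_v]$ form disjoint complete bipartite graphs, one for each block, each with two sides of equal size. So the sets onto which these arcs can match $\{v\}\times[k]$ are exactly the sets
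$$\bigcup_u\ \{u\}\times J_u,\qquad\text{where }[a_u]\subseteq J_u\subseteq[b_u]\text{ and }\sum_u|J_u|=k .$$
A path starting at $(u,j)$ stays in the part of the digraph belonging to the subtree of $u$. Hence $\{v\}\times[k]$ links to $S$ if and only if, for some such choice of the $J_u$, each $\{u\}\times J_u$ links to $S\cap E_u$.

If $u$ is a leaf, then $J_u=[\,|J_u|\,]$. If it is not, then by (F2) all vertices $(u,j)$ with $j\in(a_u,b_u]$ have the same out-neighbours. In either case, replacing $J_u$ by $[\,|J_u|\,]$ does not change the subsets of $E_u$ to which $\{u\}\times J_u$ links.

By induction, the condition is therefore that $S\cap E_u\in\mathcal F_u[a_u,b_u]$ for every child $u$. By (1), this is equivalent to $S\in\mathcal F_v$. ∎

### All representations in the strictly concave case

Let $\operatorname{Rep}_K(\mathcal G)$ be the set of flags over $K$ representing $\mathcal G$.

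**Proposition 4.1.** *If $\phi$ is strictly concave, there is a bijection*
$$\operatorname{Rep}_K(\mathcal F)\ \cong\ \prod_v\ \prod_{(a,b]\text{ block at }v}\operatorname{Rep}_K\bigl(2^{[b-a]}\bigr).$$

*Proof.* Let $v$ be a non-leaf, and fix a representing flag $V^u_\bullet$ for each child $u$. Each $\rho_u$ is strictly decreasing, so $b_u-a_u\le1$ for every block. By (F1), every member of $V^u_\bullet$ then appears in (2). Together with Lemma 3.2, this shows that a flag representing $\mathcal F_v$ projects to the given flags if and only if it satisfies (2).

By Lemma 3.3, a flag satisfying (2) is given on each block by $\widehat{Z_\bullet}$ for a unique flag $Z_\bullet$ in $K^I$, where $|I|=b-a$. By the same lemma and (1), it has the required bases on that block if and only if $Z_\bullet$ represents $2^I$. Induction on the tree finishes the proof. ∎

## 5. Proof of Theorem 1

The case $n=1$ is trivial, so assume $n\ge2$. By the ultrametric inequality, every ball $X$ satisfies
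$$X=\{e\}\cup\{f\neq e:d(e,f)\le D(X)\}\qquad\text{for each }e\in X.$$
It follows that two balls are nested or disjoint, and that $X\subsetneq Y$ implies $D(X)<D(Y)$. Also, the smallest ball containing distinct points $e,f$ has largest distance $d(e,f)$.

The balls and singletons therefore form a rooted tree under inclusion, with root $E$. For a leaf $e$, put $h_e(1)=w(e)$. For a ball $Y\ne E$ with parent $Y'$, put
$$h_Y(k)=\binom k2\bigl(D(Y)-D(Y')\bigr).$$
Since $D(Y)<D(Y')$, the resulting function $\phi$ is strictly concave, and hence tame.

Let $X$ be a ball and $S\subseteq X$. A pair $\{e,f\}\subseteq S$ contributes $D(Y)-D(Y')$ to $\phi_X(S)$ for each ball $Y\subsetneq X$ containing it. These contributions telescope to $d(e,f)-D(X)$. Thus
$$\phi_X(S)=\operatorname{PER}(S)-\binom{|S|}2D(X).$$
Taking $X=E$ shows that the maximizers of $\phi$ form the Bhargava greedoid. The formula also shows that the two definitions of $\sigma_X$ in §1.2 agree, so $c(\phi)=c(E,w,d)$. Theorem 2(a) and (b) now give the stated equivalence.

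Each $\rho_u$ is strictly decreasing. By Lemma 2.1, the size of a block at $X$ is therefore at most the number of children of $X$. Choosing one point from each child gives a clique. Hence $c(E,w,d)\le\operatorname{mcs}(E,w,d)$.

Finally, suppose $w$ has the constant value $w_0$. Let $C$ be a largest clique, with common distance $\alpha$. Then $|C|\ge2$, and $C$ lies in a ball $X$ with $D(X)=\alpha$. For $k\le|C|$ we have $p_X(k)=kw_0+\binom k2\alpha$. So the first $|C|$ entries of $\sigma_X$ all equal $w_0$, and $c(E,w,d)\ge|C|$. ∎

Since this $\phi$ is strictly concave, Proposition 4.1 also describes all flags representing a Bhargava greedoid.

## 6. Proof of Theorem 3

### Part (a)

The example draws on the idea of arcs whose secants have few directions, and on their construction from subgroups. This idea goes back to Simmons; see [BW, CH].

Let $E=X\sqcup Y$ with $|X|=27$ and $|Y|=4$, and put
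$$\phi(S)=\min(|S\cap X|,2)+|S\cap Y|.$$
This is a concave phylogenetic function. The children of the root are the elements of $Y$ and one further vertex, whose children are the elements of $X$. The maximizers are
$$\mathcal F^k=\begin{cases}\{S:|S|=k,\ |S\cap X|\le2\},&k\le6,\\ \{S:|S|=k,\ Y\subseteq S\},&k\ge6.\end{cases}$$

**A representation over $K=\mathbb F_{31}$.** Let $H=\{1,2,4,8,16\}$, a subgroup of $K^\times$. Identify $Y$ with $H\setminus\{1\}$, and $X$ with $(K\setminus H)\cup\{\infty\}$. For a polynomial $f=f_0+f_1z+\dots+f_5z^5$, define $\varepsilon(f)\in K^E$ by
$$\varepsilon(f)_y=f(y)\quad(y\in Y),\qquad\varepsilon(f)_x=f_0+xf_5\quad(x\in K\setminus H),\qquad\varepsilon(f)_\infty=f_5 .$$
For $0\le k\le6$, let $R_k$ be the $k$-dimensional space of polynomials of degree at most $5$ that are divisible by $(z-1)^{6-k}$. Put $V_k=\varepsilon(R_k)$.

Let $|S|=k$ and $j=|S\cap X|$. If $j\ge3$, then $V_k\to K^S$ is not surjective, because the $X$-coordinates depend only on $f_0$ and $f_5$.

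Suppose $j\le2$, and let $f\in R_k$ satisfy $\varepsilon(f)|_S=0$. Then $f$ is divisible by
$$g=(z-1)^{6-k}\prod_{y\in S\cap Y}(z-y),$$
which is monic of degree $6-j$ and has all its roots in $H$.

- If $j=0$, then $f=0$ by degree.
- If $j=1$, then $f$ is a scalar multiple of $g$. Since $g_5=1$ and $-g_0\in H$, no $X$-coordinate of $\varepsilon(g)$ vanishes. So $f=0$.
- If $j=2$, then $f_0=f_5=0$. Thus $f$ has degree at most $4$ and is divisible by $zg$, which has degree $5$. So $f=0$.

Hence $\dim V_k=k$ and $\mathcal B(V_k)=\mathcal F^k$ for all $k\le6$.

To complete the flag, define $\eta,\theta\in K^X$ by $\eta_x=x-1$ and $\theta_x=1/(x-1)$ for $x\neq\infty$, and by $\eta_\infty=1$ and $\theta_\infty=0$. The entries of $\eta$ are nonzero, and those of $\theta$ are distinct. Using coordinatewise products, put
$$L_j=\operatorname{span}(\eta,\eta\theta,\dots,\eta\theta^{j-1})\qquad(2\le j\le27).$$
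By the Vandermonde determinant, $\mathcal B(L_j)$ consists of all $j$-subsets of $X$. We have $\varepsilon(f)|_X=f_5\eta+(f_0+f_5)\eta\theta$, so $V_6\subseteq L_2\oplus K^Y$, with equality by dimension. The spaces $V_{4+j}=L_j\oplus K^Y$ therefore complete a flag representing $\mathcal F$.

**There is no representation over $\mathbb F_{32}$.** Suppose there is a representing matrix. Let $P_e$ be the vector of the first three entries of column $e$, and let $O=(0,0,1)$. Every pair lies in $\mathcal F$, so $O,P_e,P_f$ are independent whenever $e\ne f$. Three of the $P_e$ are dependent exactly when all three indices lie in $X$.

In the projective plane, the $P_x$ with $x\in X$ are thus $27$ distinct points of a line $\ell$. The five points $O$ and $P_y$ ($y\in Y$) lie off $\ell$, and no three of them are collinear. None of the ten lines joining two of them, which we call *secants*, contains a point $P_x$ with $x\in X$.

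Take $\ell$ as the line at infinity. It has $33$ points, so the ten secants have at most six directions. Parallel secants join disjoint pairs of the five points, so each direction has at most two secants. Hence at least four directions have exactly two secants. Call these directions *double*. Each double direction omits exactly one of the five points.

Suppose two double directions omit the same point. Then the other four points form a parallelogram. In characteristic $2$ its diagonals are also parallel, so these four points give three double directions. The four secants through the fifth point give four further directions. This makes seven, a contradiction.

So there are four double directions omitting four different points $Q_1,\dots,Q_4$. Put the fifth point at the origin. The direction omitting $Q_i$ consists of a secant $0Q_{\pi(i)}$ and the secant joining the two points with indices outside $\{i,\pi(i)\}$. Here $\pi(i)\neq i$. Since a secant has only one direction, $\pi$ is injective and has no $2$-cycle. So $\pi$ is a $4$-cycle, and after relabelling,
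$$Q_j\parallel Q_{j+1}-Q_{j+2}\qquad(j\in\mathbb Z/4\mathbb Z).$$

Choose coordinates with $Q_1=(1,0)$ and $Q_2=(0,1)$. The condition for $j=1$ gives $Q_3=(s,1)$ for some $s$. The conditions for $j=2$ and $j=4$ give $Q_4=(s,-s)$. The condition for $j=3$ then gives $s^2+s-1=0$. In characteristic $2$, this means that $s$ has multiplicative order $3$. That is impossible, since $|\mathbb F_{32}^\times|=31$. ∎

### Part (b)

Let $t\ge1$, $r\ge t+1$ and $g=t+2$. Let $E$ be the disjoint union of sets $G_1,\dots,G_g$ of size $r$, and put
$$\phi(S)=|S|+\sum_{i=1}^g\min(|S\cap G_i|,t).$$
This is a concave phylogenetic function on a tree of height two. For $k\ge gt$, the family $\mathcal F^k$ consists of the $k$-sets meeting every $G_i$ in at least $t$ elements. These are the erasure patterns of a maximally recoverable code in the sense of [GGY].

We show that representability over $\mathbb F_q$ forces
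$$q\ge\frac1{t+2}\binom r{t+1}.\tag{4}$$
The argument is the random hyperplane argument of [GGY, §3], included for completeness.

Let $V_\bullet$ represent $\mathcal F$. Put $Q=V_{gt}^\perp/V_{gt+g}^\perp$, a space of dimension $g$. By (L1), for each $(t+1)$-subset $A$ of a group $G_i$, there is a vector $y_A\in V_{gt}^\perp$ with support exactly $A$. Also by (L1), no nonzero vector of $V_{gt+g}^\perp$ is supported inside a member of $\mathcal F^{gt+g}$. The classes $\bar y_A\in Q$ therefore have two properties.

1. If $A_i\subseteq G_i$ for each $i$, then $\bar y_{A_1},\dots,\bar y_{A_g}$ form a basis of $Q$. Indeed, the $A_i$ are disjoint and their union lies in $\mathcal F^{gt+g}$.
2. If $A\ne A'$ lie in the same group, then $\bar y_A$ and $\bar y_{A'}$ are independent. Indeed, $y_A$ and $y_{A'}$ have different supports, and $|A\cup A'|\le2t+2=t+g$, so $A\cup A'$ is contained in a member of $\mathcal F^{gt+g}$.

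Choose a linear functional $f$ on $Q$ uniformly at random. Put $M=\binom r{t+1}$, and let $\xi_i$ count the $(t+1)$-sets $A\subseteq G_i$ with $f(\bar y_A)=0$. By the two properties, $\xi_i$ is a sum of $M$ pairwise independent indicators, each of mean $1/q$. Chebyshev's inequality gives $\Pr(\xi_i=0)\le(q-1)/M$.

By property 1, if $f\ne0$ then some $\xi_i$ is zero. Hence
$$\frac{q-1}q\le\Pr(f\ne0)\le\frac{g(q-1)}M ,$$
which proves (4).

For $r=2t+2$ we have $n=2(t+1)(t+2)$, and (4) gives
$$q\ge\frac1{t+2}\binom{2t+2}{t+1}=2^{\sqrt{2n}-O(\log n)} .$$
For $t=1$, the function $\phi$ is phylogenetic diversity with unit edge lengths. Here $n=3r$, and (4) gives $q\ge n(n-3)/54$. ∎

In particular, Grinberg's sufficient condition $|K|\ge|E|$ does not extend to phylogenetic diversity on arbitrary trees: it fails for $n=60$ and $K=\mathbb F_{61}$. For general concave phylogenetic functions, the best sufficient field size as a function of $n$ lies between $2^{\Omega(\sqrt n)}$ and $\binom n{\lfloor n/2\rfloor}$. We leave its order of growth open.
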